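\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbf{R}}
\newcommand{\C}{\mathbf{C}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\E}{\mathbf{E}}
\newcommand{\EW}{\mathrm{E}_W}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\CE}{\mathcal{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\cum}{cum}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\re}{Re}

\title{A short proof of the central limit theorem\\ for the KPZ equation}
\author{Claude}
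\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Hairer and Shen proved that the weakly asymmetric KPZ equation on the circle,
forced by a non-Gaussian field with finite range of dependence, converges in a
moving frame to the Hopf-Cole solution. We give an elementary proof of this
theorem under the same moment assumptions and in the same H\"older topology.
It rests on one moment bound for the Feynman-Kac formula, in which the coupling
constant is allowed to be complex and to depend on time. The H\"older estimates
follow from this bound by the Schwarz lemma, and the limit is identified by a
computation with at most two Brownian paths.
\end{abstract}

\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}

The KPZ equation \cite{KPZ86}
\begin{equation}\label{e:KPZ}
\partial_t h=\partial_x^2h+\lambda(\partial_xh)^2+\xi\;,\qquad x\in S^1=\R/\Z\;,
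\end{equation}
with $\xi$ a space-time white noise, is believed to describe one-dimensional
growth whenever the asymmetry is weak. For $\lambda\neq0$ its Hopf-Cole solution
is $h=\lambda^{-1}\log Z$, where $Z$ is the It\^o solution of
$\partial_tZ=\partial_x^2Z+\lambda Z\xi$ with $Z(0,\cdot)=e^{\lambda h_0}$.
Recall that $Z$ exists, is unique, is a measurable function of $\xi$, and is
almost surely continuous \cite{Wal86} and strictly positive \cite{Mue91}.
For $\lambda=0$ the equation is linear and is solved by Duhamel's formula.

Bertini and Giacomin \cite{BG97} obtained this process as a limit of exclusion
processes, and Hairer and Quastel \cite{HQ18} as a limit of growth equations with
smooth Gaussian forcing. Hairer and Shen \cite{HS17} treated a forcing which is
neither Gaussian nor white in time, so that the usual tools for bounding high
moments, hypercontractivity and martingale inequalities, do not apply. Their
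proof combines the theory of regularity structures \cite{Hai14}, the bounds on
Feynman diagrams of \cite{HQ18}, and a calculus for diagrams with higher cumulants.
That approach has since been extended to many other equations, see for instance
\cite{CS17,CH16,KWX24}.

Two works approach the question through the Feynman-Kac formula instead.
Gu and Tsai \cite{GT19} proved convergence at a fixed space-time point when the
noise is Gaussian. Parekh \cite{Par25}, whose article is the closest to this one,
treated bounded non-Gaussian environments by expanding in cumulants along the
paths and appealing to a characterisation of the limit by its moments. He works on
the lattice, and indicates how to include continuum models and Gaussian tails.
His convergence is that of finite-dimensional distributions after integration
against test functions, and he leaves open the problem of finding a direct proof
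of tightness in a space of continuous functions.

Here we obtain the whole theorem of \cite{HS17} from the Feynman-Kac formula.
The main point is the following way of proving tightness. The transformed solution
$Z_\eps$ is H\"older continuous if $Z_\eps(t)$ is close to the heat flow
$P_{t-s}Z_\eps(s)$. These are the values at $w=\lambda$ and at $w=0$ of an entire
function, obtained by changing the coupling constant to $w$ during the time
interval $(s,t]$. The usual computation of moments shows that this function stays
bounded in $L^p$ on a disc of radius almost $(t-s)^{-1/4}$. By the Schwarz lemma,
the two values differ by not much more than $(t-s)^{1/4}$, which is the optimal
exponent. In particular, we never have to expand the moments of an increment.

We turn to the statement. It involves a field $\zeta$ on $\R^2$, which determines
the constants, and periodic versions $\zeta^{(\eps)}$ of it, which drive the equation.

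\begin{assumption}\label{ass:field}
The field $\zeta$ is continuous, stationary and centred, has moments of all
orders, and satisfies $\int_{\R^2}\E[\zeta(0)\zeta(z)]\,dz=1$. Its restrictions to
two compact sets at distance at least $1$ are independent.
\end{assumption}

\begin{assumption}\label{ass:periodic}
For $\eps\in(0,1]$, the field $\zeta^{(\eps)}$ is continuous, stationary and
$\eps^{-1}$-periodic in space, and each of its moments is bounded uniformly in $\eps$.
Its restrictions to two $\eps^{-1}$-periodic sets at distance at least $1$ are
independent. It can be coupled to $\zeta$ in such a way that
\begin{equation}\label{e:coupling}
\lim_{\eps\to0}\eps^{-3}\,\E|\zeta(z)-\zeta^{(\eps)}(z)|^2=0
\qquad\text{for every }z\in\R^2\;.
\end{equation}
\end{assumption}

These are Assumptions 1.1, 1.2 and 2.1 of \cite{HS17} (where the continuity of
$\zeta^{(\eps)}$ is implicit), except that we ask for no bound on $\nabla\zeta$ and no
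uniformity in \eqref{e:coupling}. The rescaled equation is
\begin{equation}\label{e:model}
\partial_t\tilde h_\eps=\partial_x^2\tilde h_\eps+\lambda(\partial_x\tilde h_\eps)^2
+\tilde\zeta_\eps\;,\qquad
\tilde\zeta_\eps(t,x)=\eps^{-3/2}\zeta^{(\eps)}(t/\eps^2,x/\eps)\;.
\end{equation}
H\"older spaces on space-time refer to the parabolic distance $|t-s|^{1/2}+|x-y|$.

\begin{theorem}[{\cite[Theorem~1.3]{HS17}}]\label{thm:main}
Let Assumptions~\ref{ass:field} and \ref{ass:periodic} hold, and let $\lambda\in\R$ and
$\beta\in(0,1)$. Let $\tilde h_\eps$ solve \eqref{e:model} with smooth initial data
$h_0^{(\eps)}$ converging to $h_0$ in $\CC^\beta(S^1)$. With the constants of
\eqref{e:constants} below, set
\begin{equation}\label{e:speeds}
v_v^{(\eps)}=\lambda\eps^{-1}C_0+2\lambda^2\eps^{-1/2}C_1+\lambda^3c\;,\qquad
v_h=4\lambda^2\hat c\;.
\end{equation}
Then, for all $T>0$ and $0<\eta<\frac12\wedge\beta$, the process
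$\tilde h_\eps(t,x-v_ht)-v_v^{(\eps)}t$ converges in law in $\CC^\eta([0,T]\times S^1)$ to
the Hopf-Cole solution of \eqref{e:KPZ} started from $h_0$.

The constants $C_0$ and $\hat c$ are determined by the second moments of $\zeta$,
$C_1$ by its third moments, and $c$ by its second and fourth moments.
One has $\hat c=0$ if the covariance of $\zeta$ is even in space.
\end{theorem}

\begin{remark}
Several ingredients are borrowed. The splitting of moments into self-interactions,
which obey a central limit theorem, and mutual interactions, which converge to
local times, is that of \cite{GT19}. Its non-Gaussian version and the
interpretation of $v_h$ as a Girsanov drift are due to \cite{Par25}. The
identification of the limit through shifts of the noise is in the spirit of
\cite{Sha16,QRV22}. We have not seen the tightness argument of
Section~\ref{sec:tight} elsewhere. No result of these articles or of \cite{HS17} is
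used. Besides classical facts about Brownian motion and the stochastic heat
equation, we quote only Kolmogorov's criterion, the bounded differences inequality
and Donsker's theorem for $1$-dependent sequences.
\end{remark}

\begin{remark}
The argument depends on the Hopf-Cole transform. Unlike the method of \cite{HS17},
it does not give convergence of the underlying model, and it does not extend to
equations such as $\Phi^4_3$.
\end{remark}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The assertions about the constants are read off from \eqref{e:constants}. The
linear case is dealt with in Section~\ref{sec:linear}, so let $\lambda\neq0$.
In Section~\ref{sec:framework} we define numbers $m_\eps\to0$ and deterministic
functions $N_\eps$, and we consider
\begin{equation}\label{e:tildeZ}
\tilde Z_\eps(t,x)=\exp\bigl(\lambda\tilde h_\eps(t,x)-\lambda m_\eps t-N_\eps(t)\bigr)\;,
\end{equation}
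together with its analogue $Z_\eps$ for a truncated noise. By Lemma~\ref{lem:remove},
$\tilde Z_\eps-Z_\eps\to0$ in probability in $\CC^\eta$. By Theorem~\ref{thm:limit},
$Z_\eps$ converges in law in $\CC^\eta$ to the It\^o solution of
\begin{equation}\label{e:U}
\partial_tU=\partial_x^2U+v_h\partial_xU+\tfrac12\lambda^4\sigma^2U+\lambda U\xi\;,
\qquad U(0,\cdot)=e^{\lambda h_0}\;,
\end{equation}
with $\sigma^2$ as in \eqref{e:sigma}. Lemma~\ref{lem:constants} shows that
$N_\eps(t)-\lambda v_v^{(\eps)}t\to-\frac12\lambda^4\sigma^2t$ in $\CC^\eta$.
Since the shear $(t,x)\mapsto(t,x-v_ht)$ acts continuously on $\CC^\eta$, we obtain
\[
\exp\bigl(\lambda\tilde h_\eps(t,x-v_ht)-\lambda v_v^{(\eps)}t\bigr)
\;\longrightarrow\;e^{-\lambda^4\sigma^2t/2}\,U(t,x-v_ht)
\]
in law in $\CC^\eta$. The limit solves $\partial_tZ=\partial_x^2Z+\lambda Z\xi'$, where
$\xi'(t,x)=\xi(t,x-v_ht)$ is again a white noise. It is therefore strictly positive.
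The logarithm is continuous on the open set of strictly positive elements of
$\CC^\eta$, and the theorem follows.
\end{proof}

\subsection*{Structure of the article}

Section~\ref{sec:framework} truncates the noise and sets up the Feynman-Kac formula
with a variable coupling. Section~\ref{sec:renorm} averages over the noise along
fixed paths and computes the constants. Section~\ref{sec:apriori} proves tightness
and removes the truncation. These sections use three short lemmas that do not
involve the noise, which are proved in Section~\ref{sec:general}. The limit is
identified in Section~\ref{sec:identify}.

\section{Framework}\label{sec:framework}

Fix $\lambda$, $T$ and $\eta$ as in the theorem and let $D=[0,T]\times S^1$. We also fix
\[
q>4\quad\text{such that}\quad\eta<2/q\;,\qquad\text{and set}\quad\delta=1/4-1/q>0\;.
\]
Throughout, $\eps$ is sufficiently small, and the constants implicit in $\lesssim$ do not
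depend on $\eps$ or on points of $D$. We write $\E$ and $\|\cdot\|_p$ for the
expectation and the $L^p$ norm with respect to the noise. The heat semigroup of
$\partial_x^2$ on $S^1$ and its kernel are both denoted by $P_t$, and $P*f$ is the
solution of $(\partial_t-\partial_x^2)u=f$ with $u(0,\cdot)=0$. Recall that
\begin{equation}\label{e:heat}
\|P*f\|_{\CC^{1/2}(D)}\lesssim\|f\|_{L^4(D)}\;,\qquad
\|(t,x)\mapsto P_tf(x)\|_{\CC^\beta(D)}\lesssim\|f\|_{\CC^\beta(S^1)}\;.
\end{equation}

Joint cumulants with respect to the noise are written $\cum(X_1,\dots,X_n)$. They are
extended to complex variables by multilinearity, and $\cum_n(X)=\cum(X,\dots,X)$.
A cumulant is a polynomial in the joint moments, it is bounded by
$C(n)\prod_i\|X_i\|_n$, and it vanishes if its arguments split into two independent groups.

\subsection{Truncation of the noise}

Let $\chi_\eps$ be the projection of $\R$ onto $[-\eps^{-\delta},\eps^{-\delta}]$ and let
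$\hat\zeta^{(\eps)}=\chi_\eps(\zeta^{(\eps)})-\E\chi_\eps(\zeta^{(\eps)}(0))$. This field is
centred and inherits the stationarity, moment and independence properties of
$\zeta^{(\eps)}$. We decompose
\[
\tilde\zeta_\eps=\xi_\eps+R_\eps+m_\eps\;,
\]
where the three terms are obtained by rescaling, as in \eqref{e:model}, the fields
$\hat\zeta^{(\eps)}$ and $\zeta^{(\eps)}-\chi_\eps(\zeta^{(\eps)})$ and the constant
$\E\chi_\eps(\zeta^{(\eps)}(0))$. In particular
\begin{equation}\label{e:sup}
|\xi_\eps|\le2\eps^{-3/2-\delta}\le2\eps^{-2}\;.
\end{equation}
Let $\kappa_n(z_1,\dots,z_n)=\cum(\zeta(z_1),\dots,\zeta(z_n))$ and define
$\kappa_n^{(\eps)}$ in the same way from $\hat\zeta^{(\eps)}$. We abbreviate
$\kappa_2(0,z)$ to $\kappa_2(z)$. The function $\kappa_n^{(\eps)}$ is bounded uniformly in
$\eps$. It vanishes unless any two of its arguments differ by at most $n-1$ in
time and, modulo $\eps^{-1}$, in space. The same holds for $\kappa_n$, without the period.

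\begin{lemma}\label{lem:trunc}
As $\eps\to0$, one has $m_\eps\to0$ and $\mathbf P(\|R_\eps\|_{L^4(D)}\le\eps^6)\to1$.
For every $n$, one has $\kappa_n^{(\eps)}-\kappa_n=o(\eps^{3/2})$ locally uniformly.
\end{lemma}

\begin{proof}
Since $|y-\chi_\eps(y)|\le\eps^{k\delta}|y|^{k+1}$ for every $k$, each moment of
$R_\eps(z)$ is smaller than any power of $\eps$. Markov's inequality gives the second
claim. Together with \eqref{e:coupling} and $\E\zeta=0$, this also shows that
$m_\eps\to0$ and that
$d_\eps(z)=\eps^{-3/2}\|\zeta(z)-\hat\zeta^{(\eps)}(z)\|_2\to0$ for every $z$.
Replace $\zeta$ by $\hat\zeta^{(\eps)}$ one factor at a time in the joint moments.
By Cauchy-Schwarz and the stationarity of each field, for every $z\in\R^2$,
\[
1\wedge\eps^{-3/2}\bigl|(\kappa_n^{(\eps)}-\kappa_n)(z_1,\dots,z_n)\bigr|
\lesssim\sum_{i=1}^n1\wedge d_\eps(z_i+z)\;.
\]
The last claim follows by averaging over $z\in[0,1]^2$, since $1\wedge d_\eps\to0$ in
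$L^1_{\rm loc}$.
\end{proof}

\subsection{Feynman-Kac setup}

For a complex measure $\nu$ on $D$, we write $\xi_\eps(\nu)=\int\xi_\eps\,d\nu$ and
\[
\Lambda_n(\nu)=\frac1{n!}\cum_n\bigl(\xi_\eps(\nu)\bigr)\;,\qquad
\Lambda=\Lambda_2+\Lambda_3+\Lambda_4\;.
\]
Let $W$ be a Brownian motion on $\R$ with generator $\partial_x^2$ and $W_0=0$, independent
of the noise. Expectation over $W$ and its independent copies is denoted by $\EW$.
Given $(t,x)\in D$, define the backward path on $S^1$ and its occupation measure by
\[
B_s=x+W_{t-s}\;,\qquad\mu(ds,dy)=\one_{[0,t]}(s)\,\delta_{B_s}(dy)\,ds\;.
\]
Put $\psi_\eps=\exp(\lambda h_0^{(\eps)})$, which converges to $\psi=e^{\lambda h_0}$ in
$\CC^\beta$. For a bounded deterministic function $g\colon[0,t]\to\C$, the
\emph{coupling}, we set
\begin{equation}\label{e:Zg}
N(g)=\EW\Lambda(g\mu)\;,\qquad
Z^g(t,x)=\EW\Bigl[\psi_\eps(B_0)\exp\bigl(\xi_\eps(g\mu)-N(g)\bigr)\Bigr]\;.
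\end{equation}
By stationarity, $\Lambda(g\mu)$ depends on $B$ only through its increments.

When $g\equiv\lambda$, we denote the two quantities in \eqref{e:Zg} by $N_\eps(t)$ and
$Z_\eps(t,x)$. By the Feynman-Kac formula,
\begin{equation}\label{e:PDE}
\partial_tZ_\eps=\partial_x^2Z_\eps+(\lambda\xi_\eps-N_\eps')Z_\eps\;,\qquad
Z_\eps(0,\cdot)=\psi_\eps\;,
\end{equation}
in the mild sense. The function $\tilde Z_\eps$ of \eqref{e:tildeZ} solves the same equation
with $\xi_\eps+R_\eps$ in place of $\xi_\eps$. For $s\le t$ we have
$N(\lambda\one_{[0,s]})=N_\eps(s)$, so the Markov property gives
\begin{equation}\label{e:Markov}
Z^{\lambda\one_{[0,s]}}(t,x)=\bigl(P_{t-s}Z_\eps(s,\cdot)\bigr)(x)\;.
\end{equation}

\section{Renormalisation}\label{sec:renorm}

\subsection{The cumulant expansion}

\begin{definition}
A complex measure $\nu$ on $D$ has \emph{size at most $K$} if the time marginal of
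$|\nu|$ has a density $b$ with $\|b\|_{L^q}\le K$. For two such measures we define
their covariance and their \emph{overlap} by
\begin{align*}
Q(\nu,\nu')&=\E\bigl[\xi_\eps(\nu)\,\xi_\eps(\nu')\bigr]\;,\\
I(\nu,\nu')&=\eps^{-3}\iint\one_{\{|s-s'|\le3\eps^2,\ |y-y'|\le3\eps\}}\,
|\nu|(ds,dy)\,|\nu'|(ds',dy')\;.
\end{align*}
\end{definition}

In this subsection, implicit constants depend on the measures only through $K$.
Cover $(0,T]$ by the intervals $\Delta_j=((j-1)\eps^2,j\eps^2]$, $1\le j\le\lceil T\eps^{-2}\rceil$.
For $\nu$ of size at most $K$, let
\[
X_j=\xi_\eps(\one_{\Delta_j}\nu)\;,\qquad a_j=\eps^{-3/2}\int_{\Delta_j}b\;.
\]
H\"older's inequality gives $a_j\le K\eps^{1/2-2/q}$ and $a_j^4\le\int_{\Delta_j}b^4$. Hence
\begin{equation}\label{e:aj}
\max_ja_j\lesssim\eps^{2\delta}\;,\qquad
\sum_ja_j^n\lesssim\eps^{2\delta(n-4)}\quad\text{for each }n\ge4\;.
\end{equation}
The sequence $(X_j)$ is \emph{$1$-dependent}, meaning that $(X_i)_{i<j}$ is independent
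of $(X_i)_{i>j}$ for every $j$. Since $\|X_j\|_n\lesssim a_j$, for each fixed $n$ we have
\begin{equation}\label{e:local}
|\cum(X_{j_1},\dots,X_{j_n})|\lesssim
\one_{\{\max_lj_l-\min_lj_l<n\}}\sum_{l=1}^na_{j_l}^n\;.
\end{equation}

\begin{proposition}\label{prop:expansion}
Fix $p$ and $K$. If $\nu_1,\dots,\nu_p$ have size at most $K$, then
\begin{equation}\label{e:expansion}
\E\exp\Bigl(\sum_i\xi_\eps(\nu_i)\Bigr)
=\exp\Bigl(\sum_i\Lambda(\nu_i)+\sum_{i<k}Q(\nu_i,\nu_k)+\CE\Bigr)\;,
\end{equation}
where $|\CE|\lesssim\eps^{2\delta}\bigl(1+\sum_{i<k}I(\nu_i,\nu_k)\bigr)$. Moreover,
\begin{equation}\label{e:QI}
|Q(\nu_i,\nu_k)|\lesssim I(\nu_i,\nu_k)\;,\qquad
|\Lambda(\nu_i)-\tfrac12Q(\nu_i,\nu_i)|\lesssim\eps^{2\delta}I(\nu_i,\nu_i)\;.
\end{equation}
\end{proposition}

\begin{proof}
Let $\nu=\sum_i\nu_i$. By \eqref{e:sup} and \eqref{e:aj}, the corresponding variables
satisfy $|X_j|\le2\eps^{-\delta}a_j\lesssim\eps^\delta$. Fix an integer $\ell\ge2+2/\delta$.
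Since $\xi_\eps$ is centred, Lemma~\ref{lem:dependent} yields
\[
\E e^{\xi_\eps(\nu)}=\exp\Bigl(\sum_{2\le n<\ell}\Lambda_n(\nu)+O(\eps^{\ell\delta-2})\Bigr)\;.
\]
The remainder is $O(\eps^{2\delta})$. So are the terms with $n\ge5$, because
$|\Lambda_n(\nu)|\lesssim\sum_ja_j^n$ by \eqref{e:local}.

It remains to expand $\Lambda(\nu)$ by multilinearity. We claim that, for $2\le n\le4$,
\begin{equation}\label{e:mixed}
\bigl|\cum\bigl(\xi_\eps(\nu_{i_1}),\dots,\xi_\eps(\nu_{i_n})\bigr)\bigr|
\lesssim\eps^{2\delta(n-2)}I(\nu_{i_1},\nu_{i_2})\;.
\end{equation}
Indeed, $\cum(\xi_\eps(z_1),\dots,\xi_\eps(z_n))$ is $O(\eps^{-3n/2})$, and it vanishes unless
every $z_l$ is within $3\eps^2$ of $z_1$ in time and within $3\eps$ in space. Given
$z_1$, each of $z_3,\dots,z_n$ is thus confined to seven of the sets $\Delta_j\times S^1$,
whose mass is $O(\eps^{3/2+2\delta})$. Integrating these variables first gives
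\eqref{e:mixed}, and \eqref{e:QI} is a special case. In the expansion of $\Lambda(\nu)$,
the terms with all indices equal add up to $\sum_i\Lambda(\nu_i)$, and the other terms of
order two add up to $\sum_{i<k}Q(\nu_i,\nu_k)$. In each remaining term we may assume
$i_1\neq i_2$ by symmetry, and \eqref{e:mixed} allows us to absorb it into $\CE$.
\end{proof}

\subsection{Computation of the constants}

For $n=2,3,4$ let
\[
A_n=\int_{0=s_1<s_2<\dots<s_n}\EW\,\kappa_n\bigl((s_1,W_{s_1}),\dots,(s_n,W_{s_n})\bigr)
\,ds_2\cdots ds_n\;.
\]
The integrand is bounded and vanishes for $s_n>3$. We also introduce a bounded
stationary process and its asymptotic variance,
\begin{equation}\label{e:sigma}
Y_r=\int_0^1\kappa_2(u,W_r-W_{r+u})\,du\;,\qquad\sigma^2=2\int_0^1\Cov(Y_0,Y_r)\,dr\;.
\end{equation}
The constants in \eqref{e:speeds} are
\begin{equation}\label{e:constants}
C_0=A_2\;,\qquad C_1=\tfrac12A_3\;,\qquad c=A_4+\tfrac12\sigma^2\;,\qquad
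\hat c=\tfrac14\,\EW[Y_0W_1]\;.
\end{equation}
As $\zeta$ is centred, $\kappa_2$ and $\kappa_3$ are its second and third moments, and
$\kappa_4$ involves only its second and fourth moments. If $\kappa_2$ is even in space,
the symmetry $W\mapsto-W$ shows that $\hat c=0$.

\begin{lemma}\label{lem:constants}
One has $|N_\eps'|\lesssim\eps^{-1}$, and
$N_\eps(t)-t\sum_{n=2}^4\lambda^n\eps^{n/2-2}A_n\to0$ in $\CC^{1/2}(D)$.
\end{lemma}

\begin{proof}
Order the times in $\Lambda_n$, rescale, and integrate out the earliest time. This gives
\[
N_\eps(t)=\sum_{n=2}^4\lambda^n\eps^{n/2}\int_{0=s_1<\dots<s_n}(t\eps^{-2}-s_n)_+\,
\EW\,\kappa_n^{(\eps)}\bigl((s_i,W_{s_i})_{i\le n}\bigr)\,ds_2\cdots ds_n\;.
\]
Only $s_n\le3$ contributes, whence the bound on $N_\eps'$. Uniformly over these times,
\begin{equation}\label{e:replace}
\EW\bigl|(\kappa_n^{(\eps)}-\kappa_n)\bigl((s_i,W_{s_i})_{i\le n}\bigr)\bigr|=o(\eps^{3/2})\;.
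\end{equation}
To see this, note that $\sup_{s\le3}|W_s|\le1/(2\eps)$ outside an event of exponentially
small probability. In that case both cumulants vanish unless all the points lie in
$[-3,3]^2$, where Lemma~\ref{lem:trunc} applies.

The derivative of the difference in the statement is therefore $O(\eps^{-1})$ for
$t\le3\eps^2$ and $o(\eps^{1/2})$ afterwards. Its increment over a time interval of
length $r$ is at most of order $\eps^{-1}(r\wedge\eps^2)+\eps^{1/2}r\lesssim\eps^{1/2}r^{1/4}$.
\end{proof}

\section{A priori bounds on the Hopf-Cole transform}\label{sec:apriori}

\subsection{Moments at complex coupling}

We first bound the terms of \eqref{e:expansion} along Brownian paths. A prime on
$W$, $B$ or $\mu$ denotes an independent copy.

\begin{lemma}\label{lem:paths}
Fix $K$. Uniformly over $(t,x)\in D$ and over couplings with $\|g\|_{L^q}\le K$, one has,
for every $\theta\in\R$,
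\begin{gather}
\EW\exp\Bigl(\theta\re\bigl(\Lambda_n(g\mu)-\EW\Lambda_n(g\mu)\bigr)\Bigr)
\le\exp\bigl(C\theta^2\eps^{4\delta(n-2)}\bigr)\;,\qquad n=2,3,4\;,\label{e:self}\\
\EW\exp\bigl(\theta I(g\mu,g\mu')\bigr)\le C(\theta)\;.\label{e:mutual}
\end{gather}
\end{lemma}

\begin{proof}
We use the bounded differences inequality \cite{McD89}: if a real function $\Phi$ of
independent variables changes by at most $c_j$ when the $j$th variable is changed,
then its centred version satisfies $\mathrm E e^{\theta\Phi}\le\exp(\theta^2\sum_jc_j^2/8)$.
As $j$th variable we take the increments of $B$ on $\Delta_j\cap[0,t]$. The measure $g\mu$
has size at most $K$, and the numbers $a_j$ do not depend on $B$. Changing the
$j$th variable translates the path before $\Delta_j$ and leaves it unchanged after
$\Delta_j$. By stationarity, it affects a term $\cum(X_{j_1},\dots,X_{j_n})$ of
$n!\Lambda_n(g\mu)$ only if $\min_lj_l\le j\le\max_lj_l$. By \eqref{e:local} we can take
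$c_j\lesssim\sum_{|i-j|\le3}a_i^n$, and \eqref{e:self} follows from \eqref{e:aj}.

For \eqref{e:mutual}, condition on $B'$. Then $I(g\mu,g\mu')=\int_0^tV(s,B_s)\,ds$ for a
function $V\ge0$ with
\[
\|V(s,\cdot)\|_{L^1(S^1)}\le6\eps^{-2}|g(s)|\int_{|s'-s|\le3\eps^2}|g(s')|\,ds'\;.
\]
By the inequalities of H\"older and Young, the right hand side has norm at most
$36K^2$ in $L^{q/2}$. Since $q/2>2$, Lemma~\ref{lem:Khas} applies to $|\theta|V$.
\end{proof}

\begin{proposition}\label{prop:moments}
For all $p\ge1$ and $K$, one has $\|Z^g(t,x)\|_p\lesssim1$, uniformly over $(t,x)\in D$ and
over complex couplings with $\|g\|_{L^q}\le K$.
\end{proposition}

\begin{proof}
We may take $p$ even. Then $|Z^g|^p=\prod_{i\le p}Z^{g_i}$, where half of the $g_i$ equal
$g$ and the others equal $\bar g$. Represent the factors by independent paths with
occupation measures $\mu_i$, and average over the noise first.
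Proposition~\ref{prop:expansion} gives
\[
\E|Z^g(t,x)|^p\lesssim\EW\exp\Bigl(\sum_i\re\bigl(\Lambda(g_i\mu_i)-N(g_i)\bigr)
+C\sum_{i<k}I(g\mu_i,g\mu_k)\Bigr)\;.
\]
This is bounded by H\"older's inequality and Lemma~\ref{lem:paths}.
\end{proof}

\subsection{Tightness}\label{sec:tight}

\begin{theorem}\label{thm:tight}
For every $p\ge1$, uniformly over $0\le s<t\le T$ and $x\in S^1$,
\begin{equation}\label{e:increment}
\bigl\|Z_\eps(t,x)-\bigl(P_{t-s}Z_\eps(s,\cdot)\bigr)(x)\bigr\|_p\lesssim(t-s)^{1/q}\;.
\end{equation}
Consequently, the family $Z_\eps$ is tight in $\CC^\eta(D)$ as $\eps\to0$.
\end{theorem}

\begin{proof}
For $w\in\C$ let
\begin{equation}\label{e:F}
g_w=\lambda\one_{[0,s]}+w\one_{(s,t]}\;,\qquad F(w)=Z^{g_w}(t,x)\;.
\end{equation}
For fixed $\eps$, the exponent in \eqref{e:Zg} is a polynomial in $w$ with bounded
coefficients, so $F$ is an entire function with values in $L^p$. On the disc
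\[
|w|\le\varrho\;,\qquad\varrho=(1+|\lambda|)\,T^{1/q}\,(t-s)^{-1/q}>|\lambda|\;,
\]
we have $\|g_w\|_{L^q}\le(1+2|\lambda|)T^{1/q}$, and hence $\|F(w)\|_p\lesssim1$ by
Proposition~\ref{prop:moments}. The Schwarz lemma, applied to the pairing of $F-F(0)$
with an arbitrary unit vector of the dual space, gives
$\|F(\lambda)-F(0)\|_p\lesssim|\lambda|/\varrho$. In view of \eqref{e:Markov}, this is
\eqref{e:increment}.

The function $Z_\eps(t,\cdot)-P_t\psi_\eps$ also satisfies \eqref{e:increment}, and it vanishes
at $t=0$. By Lemma~\ref{lem:Holder} and Kolmogorov's criterion, its norm in
$\CC^{\eta'}(D)$ has bounded moments for every $\eta'<2/q$. By \eqref{e:heat}, $P_t\psi_\eps$
is bounded in $\CC^\beta(D)$. If $\eta'>\eta$, both spaces embed compactly into $\CC^\eta(D)$.
\end{proof}

\subsection{Removal of the truncation}

The function $\tilde Z_\eps$ need not have any moments, so we compare it to $Z_\eps$ for a
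fixed realisation of the noise.

\begin{lemma}\label{lem:remove}
One has $\|\tilde Z_\eps-Z_\eps\|_{\CC^{1/2}(D)}\to0$ in probability.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:trunc} we may assume that $\|R_\eps\|_{L^4(D)}\le\eps^6$.
Lemma~\ref{lem:Khas} then shows that $\Theta=\lambda\int_0^tR_\eps(s,B_s)\,ds$ satisfies
$\EW\exp(\eps^{-6}|\Theta|)\lesssim1$. Write $Z_\eps(t,x)=\EW M$ as in \eqref{e:Zg}, so that
$\tilde Z_\eps(t,x)=\EW[Me^\Theta]$. By \eqref{e:sup} and Lemma~\ref{lem:constants}, we have
$0<M\le\exp(C\eps^{-2})$. Distinguishing between $|\Theta|\le\eps^3$ and $|\Theta|>\eps^3$, we get
\[
|\tilde Z_\eps-Z_\eps|\le2\eps^3Z_\eps+e^{C\eps^{-2}}e^{1-\eps^{-3}}\,\EW e^{\eps^{-6}|\Theta|}
\lesssim\eps^3(1+Z_\eps)\qquad\text{on }D\;.
\]
On the other hand, \eqref{e:PDE} gives
\[
\tilde Z_\eps-Z_\eps=P*\bigl((\lambda\xi_\eps-N_\eps')(\tilde Z_\eps-Z_\eps)
+\lambda R_\eps\tilde Z_\eps\bigr)\;.
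\]
Since $|\lambda\xi_\eps-N_\eps'|\lesssim\eps^{-2}$, it follows from \eqref{e:heat} that
$\|\tilde Z_\eps-Z_\eps\|_{\CC^{1/2}}\lesssim\eps(1+\sup_DZ_\eps)$. The supremum is tight by
Theorem~\ref{thm:tight}.
\end{proof}

\section{Three general bounds}\label{sec:general}

The proofs in this section use nothing from the previous ones. The first lemma is
a simple instance of Heinrich's factorisation method \cite{Hei82}.

\begin{lemma}\label{lem:dependent}
Let $X_1,\dots,X_J$ be a $1$-dependent sequence of complex random variables with
$|X_j|\le a\le1/14$, and let $X$ be their sum. Then, for every $\ell\ge1$,
\[
\E e^X=\exp\Bigl(\sum_{1\le n<\ell}\frac{\cum_n(X)}{n!}+\CE\Bigr)\;,\qquad
|\CE|\le2J(7a)^\ell\;.
\]
\end{lemma}

\begin{proof}
Let $|w|\le1/(7a)$ and $y_j=e^{wX_j}-1$, so that $|y_j|\le1/6$. Set
$\phi_j=\E\prod_{i\le j}(1+y_i)$, with $\phi_0=\phi_{-1}=1$. Expand the product starting from
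its last factor, and stop the first time the term $1$ is chosen. By $1$-dependence,
\[
\phi_j=\phi_{j-1}+\sum_{k=1}^j\E[y_jy_{j-1}\cdots y_{j-k+1}]\,\phi_{j-k-1}\;.
\]
We claim that $|\phi_j/\phi_{j-1}-1|\le1/2$ for all $j$. If this holds for smaller
indices, then $\phi_{j-1}\ne0$ and $|\phi_{j-k-1}|\le2^k|\phi_{j-1}|$, so that indeed
$|\phi_j/\phi_{j-1}-1|\le\sum_{k\ge1}3^{-k}=1/2$.

Thus $\sum_{j\le J}\log(\phi_j/\phi_{j-1})$ is a holomorphic logarithm of $\E e^{wX}$ on the
disc, which vanishes at $0$ and is bounded by $J$. By Cauchy's estimate, its Taylor
coefficients satisfy $|\cum_n(X)|/n!\le J(7a)^n$. It remains to set $w=1$.
\end{proof}

The second is a version of Khas'minskii's lemma \cite{Kha59}.

\begin{lemma}\label{lem:Khas}
Let $\alpha>2$ and let $V\ge0$ be a measurable function on $D$ such that
$b(s)=\|V(s,\cdot)\|_{L^1(S^1)}$ satisfies $\|b\|_{L^\alpha}\le K$. Then
$\EW\exp\int_0^tV(s,B_s)\,ds\le C(K,\alpha,T)$ for all $(t,x)\in D$.
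\end{lemma}

\begin{proof}
We have $P_r(y)\le Cr^{-1/2}$ for $r\le T$. By the Markov property and H\"older's
inequality, the $n$th term of the exponential series is at most
\[
C^n\int_{0<s_1<\dots<s_n<s_{n+1}=t}\ \prod_{i=1}^n\frac{b(s_i)\,ds_i}{(s_{i+1}-s_i)^{1/2}}
\le\frac{(CK)^n}{(n!)^{1/\alpha}}\Bigl(\int_0^Tr^{-\alpha'/2}\,dr\Bigr)^{n/\alpha'}\;,
\]
where $\alpha'<2$ is the exponent conjugate to $\alpha$. This is summable in $n$.
\end{proof}

The third is the familiar description of H\"older regularity through approximation
by solutions of the heat equation, in the manner of Campanato.

\begin{lemma}\label{lem:Holder}
Let $0<\gamma<1/2$ and $p\ge1$. Let $H$ be a continuous random function on $D$ with
$H(0,\cdot)=0$, such that $\|H(t,x)-(P_{t-s}H(s,\cdot))(x)\|_p\le(t-s)^\gamma$ for all $s<t$
and $x$. Then
\[
\|H(t,x)-H(s,y)\|_p\le C(\gamma)\bigl(|t-s|^\gamma+|x-y|^{2\gamma}\bigr)\;.
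\]
\end{lemma}

\begin{proof}
With $r_k=2^{-k}t$, we have the telescoping sum
\[
H(t,\cdot)=\sum_{k\ge1}P_{r_k}\bigl(H(t-r_k,\cdot)-P_{r_k}H(t-2r_k,\cdot)\bigr)\;.
\]
Since $\|P_r(x-\cdot)-P_r(y-\cdot)\|_{L^1}\lesssim1\wedge|x-y|r^{-1/2}$, Minkowski's inequality gives
\[
\|H(t,x)-H(t,y)\|_p\lesssim\sum_kr_k^\gamma\bigl(1\wedge|x-y|r_k^{-1/2}\bigr)
\lesssim|x-y|^{2\gamma}\;.
\]
This in turn implies $\|(P_{t-s}H(s,\cdot))(x)-H(s,x)\|_p\lesssim(t-s)^\gamma$. Combined with the
hypothesis, it yields the bound on time increments.
\end{proof}

\section{Identification of the limit}\label{sec:identify}

We show that the conditional expectation of any limit point of $Z_\eps$, given the
limiting noise, is the solution $U$ of \eqref{e:U}, and that the two have the same
second moment. This forces them to be equal.

\subsection{Limits of the path functionals}

Fix $(t,x)\in D$ with $t>0$ and let $G_\eps=\Lambda(\lambda\mu)-N_\eps(t)$.

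\begin{lemma}\label{lem:CLT}
The pair $(W,G_\eps)$ converges in law in $C([0,t])\times\R$ to a centred, jointly Gaussian
pair $(W,G)$ with $\Var G=\lambda^4\sigma^2t$ and $\Cov(G,W_r)=v_hr$ for $r\le t$.
\end{lemma}

\begin{proof}
By \eqref{e:self}, the centred contributions of $\Lambda_3$ and $\Lambda_4$ tend to $0$ in
probability. In terms of the Brownian motion $\hat W_r=\eps^{-1}W_{\eps^2r}$,
\[
\Lambda_2(\lambda\mu)=\lambda^2\eps\int_0^{t\eps^{-2}}\!\!\int_0^{1\wedge(t\eps^{-2}-r)}
\kappa_2^{(\eps)}(u,\hat W_r-\hat W_{r+u})\,du\,dr\;.
\]
Extending the inner integral to $[0,1]$ costs $O(\eps)$. By \eqref{e:replace}, replacing
$\kappa_2^{(\eps)}$ by $\kappa_2$ costs $o(\eps^{1/2})$ in $L^1$. Up to negligible errors,
$(W,G_\eps)$ thus has the law of
\[
\Bigl(\eps W_{\cdot/\eps^2}\,,\ \lambda^2\eps\int_0^{t\eps^{-2}}(Y_r-\EW Y_r)\,dr\Bigr)\;.
\]
The vectors $\bigl(W_{j+1}-W_j,\int_j^{j+1}(Y_r-\EW Y_r)\,dr\bigr)$ form a centred, stationary,
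square integrable and $1$-dependent sequence. The rescaled partial sums of such a
sequence converge to a Brownian motion whose covariance is the limit of their
covariances \cite[Section~20]{Bil68}. The variance of $G$ is then given by
\eqref{e:sigma}. For the covariance, note that $\Cov(Y_r,W_n)$ is bounded, equals $4\hat c$
for $r\le n-1$, and vanishes for $r\ge n$.
\end{proof}

The covariance $\rho_\eps(z)=\E[\xi_\eps(0)\xi_\eps(z)]$ is an approximate identity on
$\R\times S^1$: it is $O(\eps^{-3})$, it is supported in $\{|s|\le\eps^2,|y|\le\eps\}$, and its
integral tends to $1$ by Lemma~\ref{lem:trunc}. This determines the limits of $Q$. Let
\[
L=\lim_{\eps\to0}L_\eps\;,\qquad L_\eps=\frac1{2\eps}\int_0^t\one_{\{|B_s-B_s'|\le\eps\}}\,ds\;,
\]
be the local time at $0\in S^1$ of the Brownian motion $B-B'$.

\begin{lemma}\label{lem:Q}
One has $Q(\mu,\mu')\to L$ in probability. If $f\in C(D)$ is real and is identified
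with the measure $f(z)\,dz$, then, uniformly over the path $B$,
\[
Q(f,f)\to\|f\|_{L^2}^2\;,\qquad Q(\mu,f)\to\int f\,d\mu\;,\qquad I(f,f)+I(\mu,f)\lesssim1\;.
\]
\end{lemma}

\begin{proof}
The bound on the overlaps is immediate from their definition. The two limits
involving $f$ hold because $\rho_\eps*f-f$ is bounded and tends to $0$ uniformly on
$[\eps^2,T-\eps^2]\times S^1$.

For the first claim, condition on $B'$ and write $Q(\mu,\mu')-L_\eps=\int_0^tV_\eps(s,B_s)\,ds$ with
\[
V_\eps(s,y)=\int_0^t\rho_\eps(s-s',y-B'_{s'})\,ds'-\frac1{2\eps}\one_{\{|y-B_s'|\le\eps\}}\;.
\]
The functions $V_\eps(s,\cdot)$ are uniformly bounded in $L^1(S^1)$. For $0<s<t$, their integral
tends to $0$ and their support shrinks to the point $B_s'$. The conditional second
moment of $Q(\mu,\mu')-L_\eps$ equals
\[
2\int_{0<s<r<t}\Bigl(\iint V_\eps(s,y)V_\eps(r,y')\,P_{t-r}(y'-x)P_{r-s}(y-y')\,dy\,dy'\Bigr)ds\,dr\;.
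\]
The inner integral tends to $0$ because the heat kernel is continuous, and it is
bounded by $C(t-r)^{-1/2}(r-s)^{-1/2}$. We conclude by dominated convergence.
\end{proof}

Proposition~\ref{prop:expansion} with $p=1$ now gives the central limit theorem for the noise:
\begin{equation}\label{e:noise}
\E e^{\xi_\eps(f)}\to e^{\|f\|_{L^2}^2/2}\qquad\text{for every real }f\in C(D)\;.
\end{equation}

\subsection{Convergence to the stochastic heat equation}

\begin{theorem}\label{thm:limit}
As $\eps\to0$, $Z_\eps$ converges in law in $\CC^\eta(D)$ to the solution $U$ of \eqref{e:U}.
\end{theorem}

\begin{proof}
Let $(e_k)$ be an orthonormal basis of $L^2(D)$ made of smooth real functions. By
\eqref{e:noise}, the variables $\xi_\eps(e_k)$ converge jointly to independent standard
Gaussians, which we regard as the coordinates $\xi(e_k)$ of a white noise $\xi$. By
Theorem~\ref{thm:tight}, every sequence $\eps\to0$ has a subsequence along which
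$(Z_\eps,(\xi_\eps(e_k))_k)$ converges in law to some $(Z,(\xi(e_k))_k)$. Let $U$ solve
\eqref{e:U} with this noise. Since $Z$ and $U$ are continuous, it suffices to prove that
$Z(t,x)=U(t,x)$ almost surely for each fixed $(t,x)$ with $t>0$.

Let $f$ be a finite real linear combination of the $e_k$. With $(W,G)$ as in
Lemma~\ref{lem:CLT} and $(W',G')$ an independent copy, we have
\begin{align}
\E\bigl[U(t,x)e^{\xi(f)}\bigr]
&=\EW\Bigl[\psi(B_0)\exp\Bigl(G+\lambda\int f\,d\mu+\tfrac12\|f\|_{L^2}^2\Bigr)\Bigr]\;,
\label{e:first}\\
\E\,U(t,x)^2&=\EW\bigl[\psi(B_0)\psi(B_0')\exp(G+G'+\lambda^2L)\bigr]\;.\label{e:second}
\end{align}
Indeed, the weight $e^G$ has total mass $e^{\lambda^4\sigma^2t/2}$ and, by the Cameron-Martin
formula, gives $W$ the drift $v_h$. This accounts for the second and third terms on the
right of \eqref{e:U}, and what is left are two classical identities. For
\eqref{e:first}, the weight $\exp(\xi(f)-\frac12\|f\|_{L^2}^2)$ shifts $\xi$ by $f$. The mean of $U$
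under this weight therefore solves \eqref{e:U} with $f$ in place of $\xi$, and is given
by the Feynman-Kac formula. Identity \eqref{e:second} is the second moment formula of
\cite{BC95}, here on the circle: iterating It\^o's isometry in the mild form of
\eqref{e:U} gives the same series as expanding $e^{\lambda^2L}$ and using the Markov property.

On the other hand, Proposition~\ref{prop:expansion} with $p=2$ and Lemma~\ref{lem:Q} give
\begin{align*}
\E\bigl[Z_\eps(t,x)e^{\xi_\eps(f)}\bigr]
&=\EW\Bigl[\psi_\eps(B_0)\exp\Bigl(G_\eps+\lambda\int f\,d\mu+\tfrac12\|f\|_{L^2}^2+o(1)\Bigr)\Bigr]\;,\\
\E\,Z_\eps(t,x)^2
&=\EW\bigl[\psi_\eps(B_0)\psi_\eps(B_0')\exp\bigl(G_\eps+G_\eps'+\lambda^2Q(\mu,\mu')+\CE\bigr)\bigr]\;,
\end{align*}
where $o(1)$ is uniform in the path and $|\CE|\lesssim\eps^{2\delta}(1+I(\mu,\mu'))$. By
Lemma~\ref{lem:paths} and \eqref{e:QI}, $\CE\to0$ in probability and both integrands are
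bounded in $L^2$. By Lemmas~\ref{lem:CLT} and \ref{lem:Q}, they converge in law to the
integrands in \eqref{e:first} and \eqref{e:second}. (The convergence holds jointly with $L$
because $L$ is a limit in probability of continuous functions of $(W,W')$, whose law
does not depend on $\eps$.) Hence the expectations converge.

The variables $Z_\eps(t,x)$ and $e^{\xi_\eps(f)}$ are bounded in every $L^p$, by
Proposition~\ref{prop:moments} and \eqref{e:noise}. We can thus pass to the limit on the left
hand sides as well, and obtain
\[
\E\bigl[Z(t,x)e^{\xi(f)}\bigr]=\E\bigl[U(t,x)e^{\xi(f)}\bigr]\;,\qquad
\E\,Z(t,x)^2=\E\,U(t,x)^2\;.
\]
The variables $e^{\xi(f)}$ span a dense subspace of the square integrable functions of
$\xi$, so the first identity says that $\E[Z(t,x)\,|\,\xi]=U(t,x)$. The second then gives
\[
\E\bigl(Z(t,x)-U(t,x)\bigr)^2=\E\,Z(t,x)^2-\E\,U(t,x)^2=0\;.\qedhere
\]
\end{proof}

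\subsection{The linear case}\label{sec:linear}

It remains to prove Theorem~\ref{thm:main} for $\lambda=0$. Both velocities then vanish, and
\[
\tilde h_\eps=P_th_0^{(\eps)}+H_\eps+P*R_\eps+m_\eps t\;,\qquad H_\eps=P*\xi_\eps\;.
\]
By \eqref{e:heat} and Lemma~\ref{lem:trunc}, the first term converges to $P_th_0$ in $\CC^\eta$,
and the last two converge to $0$ in probability. Consider the function $F$ of
\eqref{e:F}. Since $\psi_\eps=1$ and $N(g_w)$ has no terms of degree less than two in $w$,
\[
F'(0)=\EW\int_s^t\xi_\eps(r,B_r)\,dr=H_\eps(t,x)-\bigl(P_{t-s}H_\eps(s,\cdot)\bigr)(x)\;.
\]
Cauchy's estimate on the disc of radius $\varrho$ gives $\|F'(0)\|_p\lesssim(t-s)^{1/q}$, so
$H_\eps$ is tight in $\CC^\eta$ by Lemma~\ref{lem:Holder} and Kolmogorov's criterion. For
smooth $\varphi$, we have $\int_DH_\eps\varphi=\xi_\eps(f)$ with
$f(s,\cdot)=\int_s^TP_{t-s}\varphi(t,\cdot)\,dt$. By \eqref{e:noise}, this converges in law to
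$\xi(f)=\int_D(P*\xi)\varphi$. Every limit point of $H_\eps$ therefore has the law of $P*\xi$,
and $\tilde h_\eps$ converges in law to $P_th_0+P*\xi$, the solution of \eqref{e:KPZ}.\qed

\end{document}
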